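\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Ex}[Th]{Example}
\newtheorem*{ThA}{Theorems \ref{th comparison} and \ref{th bundles}}
\newtheorem*{CorA}{Corollary \ref{cor classification}}
\newtheorem*{ThB}{Theorems \ref{th convex} and \ref{th converse}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cart}{\mathsf{Cart}}
\newcommand{\Plot}{\mathsf{Plot}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}

\title{The Infinity Stack Cohomology of Orbifolds and Convex Sets}
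\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the $\infty$-stack cohomology of a diffeological orbifold with corners agrees in every degree with its ordinary sheaf cohomology, for coefficients in differential forms or in an abelian Lie group. We also prove that its diffeological principal bundles with Lie structure group are locally trivial, and extend this to principal $\infty$-bundles. These results hold more generally for spaces modelled on finite quotients of subanalytic convex sets. We determine exactly which compact convex sets are acyclic for all complete locally convex coefficients. Finally, we compute the $\infty$-stack cohomology of finite unions of linear subspaces. This gives contractible algebraic hypersurfaces on which the comparison fails in any prescribed positive degree.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
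\tableofcontents

\section{Introduction}

Diffeology allows one to treat manifolds with corners, orbifolds and convex bodies with the same definitions as smooth manifolds. For each such definition there is a basic question: on these classical singular spaces, does it give back the classical answer? For smooth functions and differential forms it does. This is due to Kriegl for functions on convex sets \cite[Section 24]{KM}, with extensions by Rainer \cite{Rai}, to G\"urer and Iglesias-Zemmour for forms on manifolds with corners \cite{GIZ}, and to Karshon and Watts for forms on orbit spaces \cite{KW}. These are statements about cohomology in degree zero. In this paper we answer the question in all degrees.

The cohomology in question was introduced into diffeology by Minichiello \cite{Min1}. A diffeological space $X$ is a sheaf on the site $\cart$ of cartesian spaces, and for a sheaf $A$ of abelian groups on $\cart$ its $\infty$-stack cohomology is
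$$\check H^q_\infty(X,A)=\pi_0\R\Hom(X,\overline{W}^qA).$$
The main theorem of \cite{Min1} shows that in degree one this classifies diffeological principal bundles, even for nonabelian groups. In higher degrees it classifies higher gerbes, and it contains the obstructions to the de Rham theorem studied in \cite{IZ} and \cite{Min2}. It can be computed by descent for manifolds and for free quotients such as irrational tori \cite{Min2}. To our knowledge, the higher groups with real coefficients have not been determined even for $[0,\infty)$ or $\R/\{\pm1\}$.

Call a compact convex subset of $\R^n$ \textbf{tame} if it is the image of a closed manifold under a smooth map. All compact convex subanalytic sets are tame. A \textbf{convex orbifold} is a diffeological space locally modelled on quotients of tame convex sets by finite groups of affine maps. Orbifolds, manifolds with corners, orbifolds with corners, convex polyhedra and closed convex semialgebraic sets are all examples. Our main result is the following.

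\begin{ThA}
Let $X$ be a convex orbifold.
\begin{enumerate}
\item Let $A$ be a sheaf $\Omega^p$ of differential forms, an abelian Lie group, a discrete abelian group or an irrational torus, and let $A_X$ be the sheaf it induces on the underlying topological space of $X$. Then for all $q\geq0$,
$$\check H^q_\infty(X,A)\cong H^q(X,A_X).$$
\item For every Lie group $G$, all diffeological principal $G$-bundles on $X$ are locally trivial. The same holds for $G$-principal $\infty$-bundles, if $G$ has finitely many nontrivial homotopy sheaves and these are Lie groups.
\end{enumerate}
\end{ThA}

Thus the bundle theory of \cite{Min1} reduces on these spaces to algebraic topology.

\begin{CorA}
Let $X$ be a paracompact Hausdorff convex orbifold and $G$ a Lie group. Then for $q\geq1$,
$$\check H^q_\infty(X,\Omega^p)=0,\qquad \check H^q_\infty(X,U(1))\cong H^{q+1}(X,\Z),\qquad \check H^1_\infty(X,G)\cong[X,BG].$$
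\end{CorA}

One might expect this to follow from partitions of unity and smooth local contractibility. It does not, even for convex sets.

\begin{ThB}
A compact convex set $C\subseteq\R^n$ satisfies $\check H^q_\infty(C,E)=0$ for all $q\geq1$ and all complete locally convex spaces $E$ if and only if it is tame.
\end{ThB}

There are compact convex subsets of the plane that are not tame (Example \ref{ex wild}). Algebraic singularities can also destroy the comparison. Corollary \ref{cor arrangement} computes the cohomology of every finite union of linear subspaces. For the union $Y$ of $n+1$ hyperplanes through $0\in\R^n$ in general position, with $n\geq3$, it gives $\check H^{n-2}_\infty(Y,U(1))\cong\R$. In particular the surface $xyz(x+y+z)=0$ carries circle bundles that are not locally trivial.

Let us explain the two difficulties in the proof. The first is that no chart generates the diffeology of a convex set at a boundary point. For instance, every nonnegative smooth function of any number of variables is a plot of $[0,\infty)$. So there is no useful \v{C}ech nerve to compute with. Instead we recover a class from its restrictions to a sequence of shrunken copies of $C$, by means of the coefficients in Seeley's extension operator \cite{See}. The resulting series converges faster than any power of the distance to the boundary, and this absorbs the cost of trivializing each of its terms.

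The second difficulty is that a diffeological orbifold \cite{IKZ} is different from the corresponding stack, whose gerbes are well understood \cite{LU}. The terms of the \v{C}ech nerve of $\R^n\to\R^n/\Gamma$ are unions of linear subspaces, and their plots can pass from one subspace to another at points of flatness. Averaging over $\Gamma$ controls \v{C}ech cochains, and orbit spaces are treated in the \v{C}ech theory of Krepski, Watts and Wolbert \cite{KWW}. It does not control the higher cohomology of the terms of the nerve. We prove that the plots which change subspace can be discarded in every degree (Theorem \ref{th closed descent}). The proof combines an effacement argument with a variant of Tougeron's lemma on dividing flat functions \cite[Chapter V]{Tou}. Our methods do not cover orbit spaces of compact groups of positive dimension in general.

Here is an outline. Section \ref{sec formal} collects the formal properties of $\infty$-stack cohomology that we use. Section \ref{sec convex} treats convex sets, and Section \ref{sec unions} treats unions of subspaces. Section \ref{sec orbifolds} combines these into the comparison theorem. Section \ref{sec bundles} proves the nonabelian results.

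\section{Infinity Stack Cohomology as Sheaf Cohomology}\label{sec formal}

Manifolds and Lie groups are finite dimensional, Hausdorff and second countable, and have no boundary unless we say otherwise. Subsets and quotients carry the subset and quotient diffeologies. Topological notions refer to the D-topology, the final topology for the plots. On a convex subset of $\R^n$ this is the usual topology, and on a quotient it is the quotient topology \cite[Section 3]{CSW}.

Let $T$ be a sheaf on $\cart$ and let $\Plot(T)$ be its site of plots $U\to T$. For a subsheaf $T'\subseteq T$ and an abelian sheaf $\mathcal A$ on $\Plot(T)$, put
$$H^q(T,T';\mathcal A)=\operatorname{Ext}^q(\Z[T]/\Z[T'],\mathcal A),$$
computed in abelian sheaves on $\Plot(T)$. Here $\Z[-]$ is the free abelian sheaf, and we omit $T'$ when it is empty. An abelian sheaf $A$ on $\cart$ restricts to $\Plot(T)$, and for such coefficients the Ext groups can equally be computed on $\cart$.

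The \v{C}ech and local model structures on simplicial presheaves on $\cart$ coincide \cite{GM}, and in the local model structure $\overline W^qA$ represents sheaf cohomology \cite[Chapter 8]{Jar}. Hence
$$\check H^q_\infty(T,A)\cong H^q(T;A),$$
and we use the shorter notation in proofs.

\begin{Lemma}\label{lem descent}
Let $A$ be an abelian sheaf on $\cart$.
\begin{enumerate}
\item Let $S\to T$ be an epimorphism of sheaves with \v{C}ech nerve $S_\bullet$, and let $S'_a\subseteq S_a$ be the preimage of $T'$. There is a natural spectral sequence
$$E_1^{a,b}=H^b(S_a,S'_a;A)\Rightarrow H^{a+b}(T,T';A).$$
\item Let $T$ be the union, as a sheaf, of subsheaves $T_1,\dots,T_m$. There is a natural spectral sequence
$$E_1^{a,b}=\bigoplus_{i_0<\dots<i_a}H^b(T_{i_0}\cap\dots\cap T_{i_a};A)\Rightarrow H^{a+b}(T;A).$$
\end{enumerate}
\end{Lemma}

\begin{proof}
The complex $\Z[S_\bullet]/\Z[S'_\bullet]$ resolves $\Z[T]/\Z[T']$, and the alternating \v{C}ech complex of the $T_i$ resolves $\Z[T]$. Both assertions hold for sets, and sheafification is exact. Now map these resolutions into an injective resolution of $A$.
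\end{proof}

For a complete locally convex space $E$, let $\Omega^p_E$ be the sheaf of smooth $E$-valued $p$-forms. We also write $E$ for $\Omega^0_E$. \emph{Throughout the paper, $F$ denotes a sheaf of the form $\Omega^p_E$.} For a manifold $M$ let $F^M(U)=F(U\times M)$.

\begin{Lemma}\label{lem parameters}
There are isomorphisms
$$H^q(T\times M,T'\times M;F)\cong H^q(T,T';F^M).$$
Under them, pullback along a map $f:T\times M_1\to T\times M_2$ over $T$ is induced by the morphism $f^*:F^{M_2}\to F^{M_1}$ of sheaves on $\Plot(T)$ that pulls back forms.
\end{Lemma}

\begin{proof}
The $j$th derived direct image of $F$ along $T\times M\to T$ is the sheaf associated to $(U\to T)\mapsto H^j(U\times M;F)$. On a manifold this is ordinary sheaf cohomology, and $F$ is fine. So the derived direct image is $F^M$, concentrated in degree zero. Both claims follow from the Leray spectral sequence and its naturality.
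\end{proof}

We call a morphism of abelian sheaves on $\Plot(T)$ an \textbf{operator over $T$}. It is given by an additive map for each plot, compatibly with maps of plots. An identity between operators gives an identity in cohomology of every degree, and this is how we will use Lemma \ref{lem parameters}.

The same Leray argument gives $H^q(T\times\R;K)\cong H^q(T;K)$ for a constant sheaf $K$. Thus a smoothly contractible diffeological space has no higher cohomology with constant coefficients.

\section{Convex Sets}\label{sec convex}

\subsection{Tame Convex Sets}

\begin{Def}
A nonempty compact convex set $C\subseteq\R^n$ is \textbf{tame} if it is the image of a smooth map $N\to\R^n$, where $N$ is a closed manifold, not necessarily connected.
\end{Def}

\begin{Lemma}\label{lem tame}
For a nonempty compact convex set $C$ the following are equivalent:
\begin{enumerate}
\item $C$ is tame,
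\item $C$ is covered by the images of finitely many compact sets under plots of $C$,
\item there are a plot $\pi:\R^d\to C$ and a compact set $K\subseteq\R^d$ with $\pi(K)=C$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Charts give (1)$\Rightarrow$(2). In (2) we may assume that the plots $p_1,\dots,p_r$ have a common domain. Choose a smooth partition of unity $\lambda_1,\dots,\lambda_r$ on $\R$ with $\lambda_i(i)=1$. Then $\pi(u,s)=\sum_i\lambda_i(s)p_i(u)$ satisfies (3). For (3)$\Rightarrow$(1), enlarge $K$ to a closed ball, which is a smooth image of a sphere.
\end{proof}

\begin{Ex}\label{ex tame}
By Hironaka's uniformization theorem \cite[Theorem 0.1]{BM}, a closed subanalytic set is the image of a real analytic manifold under a proper analytic map. So compact convex subanalytic sets are tame. The convex hull of a smooth image in $\R^n$ of a closed manifold $N$ is also tame, since by Carath\'eodory's theorem it is a smooth image of $N^{n+1}\times S^n$.
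\end{Ex}

\subsection{Seeley's Coefficients}

Consider the entire functions
$$a(Z)=\prod_{n\geq1}\frac{1-2^{-n}Z}{1-2^{-n}}=\sum_{j\geq0}a_jZ^j,\qquad \beta(Z)=(1-Z)a(Z)=\sum_{j\geq0}\beta_jZ^j.$$
Then $a(1)=1$, and the zeros of $\beta$ are the simple zeros $1,2,4,\dots$. For $k\geq1$ and $j\geq0$ define nonnegative numbers $t_k$ and $v_{jk}$ by
$$t_k^2=2^{-k},\qquad v_{jk}^2+t_k^2=2^{j-k}.$$
Below, $|\cdot|$ stands for an arbitrary continuous seminorm on $E$.

\begin{Lemma}\label{lem seeley}\leavevmode
\begin{enumerate}
\item Suppose $f:\R\to E$ satisfies $|f(v)-P(v^2)|\leq\kappa v^{2N}$ for all $v$, where $P$ is a polynomial. Then $\left|\sum_j\beta_jf(v_{jk})\right|\leq c_N\kappa2^{-kN}$, where $c_N$ depends only on $N$.
\item If $\psi:[0,\infty)\to E$ is continuous and vanishes on $[1,\infty)$, then $\psi(0)=\sum_{k\geq1}\sum_{j}\beta_j\psi(2^{j-k})$.
\end{enumerate}
\end{Lemma}

\begin{proof}
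Since $P(v_{jk}^2)$ is a polynomial in $2^j$ and $\beta(2^n)=0$ for $n\geq0$, it contributes nothing to the sum in (1). So we can take $c_N=\sum_j|\beta_j|2^{jN}$. In (2), the relation $\beta_j=a_j-a_{j-1}$ shows that the $k$th partial sum is $\sum_ja_j\psi(2^{j-k})$, which tends to $a(1)\psi(0)$.
\end{proof}

Fix a smooth function $\chi$ on $\R$ with $\chi(0)=1$ that vanishes on $[1,\infty)$. For a smooth function $f$ of $v\in\R$, define the finite sum
$$D_kf=\sum_j\beta_j\,\chi(2^{j-k})\,\frac{f(v_{jk})+f(-v_{jk})}2.$$
Apply Taylor's formula and Lemma \ref{lem seeley}(1) to the even part of $\chi(v^2+t_k^2)f(v)$. For every $N$ this gives
\begin{equation}\label{eq decay}
|D_kf|\leq c'_N\,2^{-kN}\,\|f\|_{C^{2N}[-1,1]}.
\end{equation}
If $f(v,t)$ is smooth and rotation invariant on $\R^2$, then Lemma \ref{lem seeley}(2) gives
\begin{equation}\label{eq reproduce}
f(0,0)=\sum_{k\geq1}D_kf(\cdot,t_k).
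\end{equation}

\subsection{The Vanishing Theorem}\label{sec family}

Let $C$ be tame, with $\pi$ and $K$ as in Lemma \ref{lem tame}. After passing to the affine hull and changing coordinates, we may assume that $C\subseteq\R^n$ contains the open unit ball $B$. The following notation will be used again in Section \ref{sec bundles}.

Let $M=\R^3\times\R^d\times B$, with coordinates $(v,t,\theta,w,y)$. Define $Q:C\times M\to C$ by
$$Q(x,v,t,\theta,w,y)=e^{-v^2}\Big[e^{-t^2}\big(x\cos^2\theta+\pi(w)\sin^2\theta\big)+(1-e^{-t^2})\,y\Big].$$
On $M_0=\{\theta=0,\ y=0\}$ we have $Q=e^{-v^2-t^2}x$. On $M_1=\{\theta=\pi/2\}$ the map $Q$ does not depend on $x$.

Put $\epsilon_k=e^{t_k^2}-1$, which is comparable to $2^{-k}$. For each $k\geq1$ choose finitely many nonnegative smooth functions $\chi_{kl}$ on $\R^n$ and points $w_{kl}\in K$ such that
\begin{itemize}
\item $\sum_l\chi_{kl}=1$ on $C$,
\item $\chi_{kl}$ is supported in the ball of radius $\epsilon_k/3$ about $\pi(w_{kl})$,
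\item $\sum_l|\partial^\alpha\chi_{kl}|=O(2^{k|\alpha|})$ for each multi-index $\alpha$.
\end{itemize}
To obtain them, rescale a lattice partition of unity and keep the functions whose supports meet $C$. The points $w_{kl}$ exist because $\pi(K)=C$.

For $|x-\pi(w_{kl})|<\epsilon_k/2$, set
$$y_{kl}(x)=\epsilon_k^{-1}\big(x-\pi(w_{kl})\big),\qquad s_{kl}^{v,\theta}(x)=\big(x,\ v,\ t_k,\ \theta,\ w_{kl},\ y_{kl}(x)\sin^2\theta\big).$$
These are local sections of $C\times M\to C$, and substitution shows that
\begin{equation}\label{eq constant}
Q\big(s_{kl}^{v,\theta}(x)\big)=e^{-v^2-t_k^2}\,x\qquad\text{for all }\theta.
\end{equation}

\begin{Th}\label{th convex}
If $C$ is tame, then $\check H^q_\infty(C,\Omega^p_E)=0$ for all $q\geq1$, all $p\geq0$ and all complete locally convex spaces $E$.
\end{Th}

\begin{proof}
Let $c\in H^q(C;F)$ with $q\geq1$, and regard $Q^*c$ as an element of $H^q(C;F^M)$.

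\emph{Step 1: a family of operators.} Let $x:U\to C$ be a plot, and use the same notation $s^{v,\theta}_{kl}$ for the induced local sections of $U\times M\to U$. For $\omega\in F(U\times M)$ and $0\leq\theta\leq\pi/2$, define
\begin{equation}\label{eq S}
S_\theta\,\omega=\sum_{k\geq1}\sum_l\chi_{kl}(x)\,D_k\Big[v\mapsto(s^{v,\theta}_{kl})^*\omega\Big]\in F(U).
\end{equation}
Let $u$ range over a compact subset of $U$ and let $|v|\leq1$. Then all of these sections take values in one compact subset of $U\times M$. Each derivative in $u$ costs at most a factor $\epsilon_k^{-1}$, while derivatives in $v$ cost no power of $\epsilon_k$. Hence
$$\partial_u^\alpha\partial_v^j\,(s^{v,\theta}_{kl})^*\omega=O\big(2^{k(|\alpha|+p)}\big)$$
for all $\alpha$ and $j$, uniformly in $l$ and $\theta$. By (\ref{eq decay}), every derivative of the $k$th term of (\ref{eq S}) is locally $O(2^{-kN})$ for every $N$. So the series converges to a smooth form. Each term commutes with maps of plots, so $S_\theta:F^M\to F$ is an operator over $C$. For the same reasons, so is
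$$J\omega=\sum_{k\geq1}\sum_l\epsilon_k^{-1}\chi_{kl}(x)\int_0^{\pi/2}D_k\Big[v\mapsto(s^{v,\theta}_{kl})^*\omega\Big]\,d\theta.$$

\emph{Step 2: $S_0Q^*c=S_{\pi/2}Q^*c$.} Let $\rho$ be a smooth function with compact support in $B$ that equals $1$ for $|y|\leq1/2$. Consider the vector field on $M$, depending on $x$,
$$\xi=\rho(y)\Big[(e^{t^2}-1)\,\partial_\theta+\sin2\theta\;\big(x-\pi(w)\big)\cdot\partial_y\Big].$$
It is complete and satisfies $\xi Q=0$. Its flow is therefore a map $\mathrm{Fl}:C\times M\times\R\to C\times M$ over $C$ with $Q\circ\mathrm{Fl}=Q\circ\pr$, so $(\mathrm{Fl}^*-\pr^*)Q^*c=0$. Now apply the operator $F^{M\times\R}\to F^M$ that restricts a form to the time slices and differentiates at time zero. The result is $L_\xi Q^*c=0$, where $L_\xi$ is the Lie derivative.

The velocity of $\theta\mapsto s^{v,\theta}_{kl}$ is $\epsilon_k^{-1}\xi$. Hence $S_{\pi/2}-S_0=J\circ L_\xi$ as operators, and the claim follows.

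\emph{Step 3: $S_{\pi/2}Q^*c=0$.} The operator $S_{\pi/2}$ factors through restriction to $M_1$. On $C\times M_1$ the map $Q$ factors through the manifold $M_1$, and $H^q(M_1;F)=0$.

\emph{Step 4: $S_0Q^*c=c$.} Let $\gamma\in H^q(C;F^{\R^2})$ be the pullback of $c$ along $(x,v,t)\mapsto e^{-v^2-t^2}x$. The operator $S_0$ factors through restriction to $M_0=\R^2\times\R^d$, where $Q^*c$ is pulled back from $\gamma$. Since $\sum_l\chi_{kl}=1$, we obtain $S_0Q^*c=\Lambda\gamma$, where
$$\Lambda\omega=\sum_{k\geq1}D_k\big[v\mapsto\omega|_{U\times\{(v,t_k)\}}\big].$$
The pullbacks of $\gamma$ along the rotation action $\R^2\times S^1\to\R^2$ and along the projection agree. Integrating over $S^1$ gives $\gamma=\mathrm{Av}\,\gamma$, where $\mathrm{Av}$ is the operator that averages over rotations. By (\ref{eq reproduce}), $\Lambda\circ\mathrm{Av}$ is restriction to $(v,t)=(0,0)$. Thus $\Lambda\gamma=c$.

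Steps 2, 3 and 4 together give $c=0$.
\end{proof}

\subsection{Necessity of Tameness}

\begin{Th}\label{th converse}
If a nonempty compact convex set $C\subseteq\R^n$ is not tame, then $\check H^1_\infty(C,E)\neq0$ for some complete locally convex space $E$.
\end{Th}

\begin{proof}
Let $\mathcal E'(U)$ be the space of compactly supported distributions on $U$, with the strong topology. Let $\mathcal E=\bigoplus_p\mathcal E'(\R^{d_p})$ be the locally convex direct sum over all plots $p:\R^{d_p}\to C$. It is complete, and its bounded subsets lie in finite subsums. Pushforward along the plots gives a continuous linear map $\mathcal E\to\mathcal E'(\R^n)$. Let $E$ be its kernel.

To a plot $x:U\to C$ assign the set of smooth maps $\mu:U\to\mathcal E$ such that $\mu(u)$ pushes forward to $\delta_{x(u)}$ for all $u$. The map $u\mapsto\delta_u$ shows that this set is nonempty, so we obtain an $E$-torsor on $\Plot(C)$. If $H^1(C;E)=0$, then it has a global section, which is a smooth map $\mu:C\to\mathcal E$.

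Every sequence in $C$ has a rapidly convergent subsequence. The polygon through such a subsequence lies in $C$, and has a smooth parametrization by a compact interval \cite[2.8]{KM}. Hence $\mu(C)$ is bounded. It therefore involves only finitely many plots $p_i$, and its components are supported in fixed compact sets $K_i$. Since $\mu(x)$ pushes forward to $\delta_x$, we get $C=\bigcup_ip_i(K_i)$. So $C$ is tame by Lemma \ref{lem tame}.
\end{proof}

\begin{Ex}\label{ex wild}
Let $C\subseteq\R^2$ be the convex hull of the origin and the points $(1/k,1/k^2)$ for $k\geq1$. Each of these points has two distinct supporting lines, so a plot has zero derivative wherever it meets one of them. If $C$ were tame, then all the numbers $1/k$ would be critical values of one smooth function on a closed ball. By Yomdin's quantitative Sard theorem \cite{Yom}, the critical values of such a function form a set of box dimension zero. But $\{1/k\}$ has box dimension $1/2$. So $C$ is not tame.
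\end{Ex}

\section{Unions of Linear Subspaces}\label{sec unions}

Let $V$ be a Euclidean vector space, and let $C\subseteq V$ be any convex set with $0$ in its interior. We allow $C=V$. An \textbf{arrangement} is a nonempty finite union $\cY\subseteq V$ of linear subspaces. We write $Y=\cY\cap C$. Let $Y^\flat\subseteq Y$ be the subsheaf of plots that locally take values in a linear subspace contained in $\cY$.

The inclusion is usually strict. If $f(t)=e^{-1/t^2}$, then $t\mapsto(f(t),\operatorname{sgn}(t)f(t))$ is a plot of $\{x^2=y^2\}$ that lies in neither line near $t=0$.

\begin{Th}\label{th closed descent}
For all $q\geq0$, restriction gives an isomorphism $H^q(Y;F)\cong H^q(Y^\flat;F)$.
\end{Th}

\subsection{Dividing Flat Functions}

Let $f$ and $\eta\geq0$ be smooth functions on a cartesian space, where $f$ may be vector valued. We write $f\ll\eta$ if $|\partial^\alpha f|=O(\eta^N)$ on compact sets, for all $\alpha$ and $N$. This condition is local. It is preserved by pullback along smooth maps, and by multiplication of $f$ by smooth functions.

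\begin{Lemma}\label{lem flat}\leavevmode
\begin{enumerate}
\item Let $f\ll\eta$. Let $\mu$ be smooth on $\{\eta>0\}$, with each derivative bounded by a constant times a power of $1/\eta$ on the intersection of $\{\eta>0\}$ with any compact set. Then $\mu f$, extended by zero, is smooth. If also $f\ll\eta'$, then $\mu f\ll\eta'$.
\item Let $f$ be smooth and compactly supported on $\R^d$, and flat on a closed set $J$. Then $f\ll a$ for some smooth $a\geq0$ that is flat on $J$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) By Leibniz's rule all derivatives of $\mu f$ are $O(\eta^N)$ for every $N$. Since $\eta$ is locally Lipschitz, the extension by zero is smooth and flat on $\{\eta=0\}$. If also $f\ll\eta'$, then taking geometric means gives $f\ll\eta\eta'$, and Leibniz's rule gives $\mu f\ll\eta'$.

(2) Let $\delta=\min(1,\operatorname{dist}(\cdot,J))$. For $k\geq0$, mollification gives smooth functions $0\leq\varphi_k\leq1$ with $\partial^\alpha\varphi_k=O(2^{k|\alpha|})$, equal to $1$ where $\delta\geq2^{-k}$ and to $0$ where $\delta\leq2^{-k-1}$. Call a sequence rapid if it is $O(2^{-kN})$ for every $N$. By flatness, the countably many sequences
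$$k\mapsto\sup\big\{|\partial^\alpha f(u)|^{1/N}:\delta(u)\leq2^{1-k}\big\}$$
are rapid. A diagonal argument gives a positive rapid sequence $r_k$ such that each of them is $O(r_k)$. Take $a=\sum_kr_k\varphi_k$. This series converges with all derivatives, and $a\geq r_k$ where $\delta\geq2^{-k}$.
\end{proof}

Now let $\cY=A_1\cup\dots\cup A_m$ with $m\geq2$, where no $A_i$ is contained in another. Put
$$\cY_i=\bigcup_{j\neq i}A_j,\qquad Y_i=\cY_i\cap C,\qquad L=\bigcap_iA_i.$$
For $y\in V$, let $y^\perp$ denote its component orthogonal to $L$.

\begin{Def}
A \textbf{cutoff system} for a plot $y:U\to Y$ consists of smooth functions $\eta,\eta_1,\dots,\eta_m,h_1,\dots,h_m$ on $U$ such that
\begin{enumerate}
\item $\eta\geq0$ and $y^\perp\ll\eta$,
\item $\sum_ih_i=\eta$, and $h_i\eta_i=h_i\eta$ for each $i$,
\item $y(u)\in Y_i$ whenever $\eta_i(u)\neq0$.
\end{enumerate}
\end{Def}

\begin{Lemma}\label{lem cutoff}
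Every plot of $Y$ locally admits a cutoff system.
\end{Lemma}

\begin{proof}
Let $J_i$ be the closure of the interior of $y^{-1}(A_i)$. The finitely many closed sets $y^{-1}(A_i)$ cover $U$, so the union of their interiors is dense, and the $J_i$ cover $U$. The component $y_i$ of $y$ orthogonal to $A_i$ is flat on $J_i$.

Work near a given point, and use bump functions to obtain compact supports. Two applications of Lemma \ref{lem flat}(2) give nonnegative functions $b_i$ and $a_i$, flat on $J_i$, with $y_i\ll b_i\ll a_i$. Put $\eta=\sum_ib_i$ and $a=\sum_ia_i$. Then $\eta\ll a$. Since $y^\perp$ is a linear function of $(y_1,\dots,y_m)$, we also have $y^\perp\ll\eta$.

Choose smooth $\varphi,\psi:\R\to[0,1]$ such that $\varphi(s)>0$ exactly when $s>1/(2m)$, while $\psi(0)=0$ and $\psi(s)=1$ for $s\geq1/(2m)$. Where $a>0$, some ratio $a_i/a$ is at least $1/m$, so we can define
$$h_i=\eta\,\frac{\varphi(a_i/a)}{\sum_j\varphi(a_j/a)},\qquad \eta_i=\eta\,\psi(a_i/a).$$
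These extend smoothly by zero, by Lemma \ref{lem flat}(1), and they satisfy condition (2). If $\eta_i(u)\neq0$, then $u\notin J_i$. So $u\in J_j$ for some $j\neq i$, and $y(u)\in A_j$. This is condition (3).
\end{proof}

\subsection{Effacing Relative Classes}

Let $Y'\subseteq Y$ be the subsheaf of plots that locally lie in one of the $Y_i$. For $n\geq0$, let $T_n$ be the sheaf of plots of $Y$ equipped with $n$ cutoff systems, and let $T'_n\subseteq T_n$ be the preimage of $Y'$. Thus $(T_0,T'_0)=(Y,Y')$. By Lemma \ref{lem cutoff}, the map $\pr:T_{n+1}\to T_n$ that forgets the last system is an epimorphism. Its \v{C}ech nerve has terms $T_{n+1},T_{n+2},\dots$.

\begin{Prop}\label{prop efface}
The map $\pr^*:H^q(T_n,T'_n;F)\to H^q(T_{n+1},T'_{n+1};F)$ is zero for all $n$ and $q$.
\end{Prop}

\begin{proof}
We may assume that $C$ contains the unit ball. Given a plot of $T_{n+1}$, let $y$ be its underlying plot and $(\eta,\eta_i,h_i)$ its last cutoff system. By Lemma \ref{lem flat}(1), the function $z=y^\perp/\eta^6$ is smooth when extended by zero. For $\lambda\in\R$ put
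$$y_\lambda=\frac{y-(\eta^3-\lambda)^2z}{1+(\eta^3-\lambda)^2(1+|z|^2)}.$$
This is a convex combination of $y$ and $-z/(1+|z|^2)$, so it lies in $C$. At each point, it lies in every $A_j$ that contains $y$. Moreover,
$$y_\lambda^\perp=\frac{\lambda\,(2\eta^3-\lambda)}{1+(\eta^3-\lambda)^2(1+|z|^2)}\;z.$$
By Lemma \ref{lem flat}(1), the first $n$ systems are therefore cutoff systems for $(u,\lambda)\mapsto y_\lambda(u)$. We obtain a map of sheaves
$$\Phi:T_{n+1}\times\R\to T_n$$
that sends $T'_{n+1}\times\R$ into $T'_n$. For $c\in H^q(T_n,T'_n;F)$, let $\gamma=\Phi^*c\in H^q(T_{n+1},T'_{n+1};F^\R)$.

For a function $g$ on $T_{n+1}$, let $\ev_g:F^\R\to F$ be pullback along the section $\lambda=g$, and let $m_g:F^\R\to F^\R$ be pullback along $\lambda\mapsto g\lambda$. Since $y_{\eta^3}=y$, we have $\ev_{\eta^3}\gamma=\pr^*c$.

The plot $y_{\eta_i\lambda}$ takes values in $Y_i$. Indeed, where $\eta_i\neq0$ this follows from condition (3), and where $\eta_i=0$ it takes values in $L$. Hence
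\begin{equation}\label{eq killed}
m_{\eta_i}\gamma=0,\qquad \ev_0\gamma=\ev_0m_{\eta_1}\gamma=0.
\end{equation}

Any $\omega\in F(U\times\R)$ can be written uniquely as $\omega=\ev_0\omega+\lambda\omega'+d\lambda\wedge\omega''$, where $\omega'$ and $\omega''$ do not involve $d\lambda$. Define an operator over $T_{n+1}$ by
$$R\omega=\eta\,\ev_{\eta^2}\omega'+2\,d\eta\wedge\ev_{\eta^2}\omega''.$$
It is $C^\infty(U)$-linear, and $\ev_{\eta^2}-\ev_0=\eta R$. We also have $h_im_\eta=h_im_{\eta_i}$, because $\eta=\eta_i$ on the open set $\{h_i\neq0\}$. Therefore
$$\ev_{\eta^3}-\ev_0=(\ev_{\eta^2}-\ev_0)\,m_\eta=\sum_iR\,h_i\,m_\eta=\sum_iR\,h_i\,m_{\eta_i}.$$
Applying this to $\gamma$ and using (\ref{eq killed}) gives $\pr^*c=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th closed descent}]
Arrangements are algebraic sets, so we can use Noetherian induction on $\cY$. If $\cY$ is a single subspace, there is nothing to prove. Otherwise we use the notation above.

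We claim that $H^q(T_n,T'_n;F)=0$ for all $n$ and $q$. Suppose that this holds for all $n$ in degrees less than $q$. Then Lemma \ref{lem descent}(1) shows that $\pr^*$ is injective in degree $q$, and Proposition \ref{prop efface} shows that it is zero. This proves the claim. The case $n=0$ gives $H^*(Y;F)\cong H^*(Y';F)$.

As sheaves, $Y'=\bigcup_iY_i$ and $Y^\flat=\bigcup_iY_i^\flat$. For a nonempty set $I$ of indices, $\bigcap_{i\in I}\cY_i$ is an arrangement strictly smaller than $\cY$, and $\bigcap_{i\in I}Y_i^\flat=(\bigcap_{i\in I}Y_i)^\flat$. The inductive hypothesis and Lemma \ref{lem descent}(2) now give $H^*(Y';F)\cong H^*(Y^\flat;F)$.
\end{proof}

\subsection{Computations}

\begin{Cor}\label{cor arrangement}
Let $Y=A_1\cup\dots\cup A_m$ be a union of linear subspaces of $V$. Then $\check H^*_\infty(Y,\Omega^p_E)$ is the cohomology of the complex
$$\bigoplus_i\Omega^p_E(A_i)\to\bigoplus_{i<j}\Omega^p_E(A_i\cap A_j)\to\bigoplus_{i<j<k}\Omega^p_E(A_i\cap A_j\cap A_k)\to\cdots.$$
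\end{Cor}

\begin{proof}
Take $C=V$ in Theorem \ref{th closed descent}, and apply Lemma \ref{lem descent}(2) to the sheaf $Y^\flat=\bigcup_iA_i$.
\end{proof}

\begin{Ex}\label{ex hyperplanes}
Let $Y\subseteq\R^n$ be the hypersurface $x_1\cdots x_n(x_1+\dots+x_n)=0$, with $n\geq3$. We claim that for $q\geq1$,
$$\check H^q_\infty(Y,U(1))\cong\check H^q_\infty(Y,\R)\cong\begin{cases}\R&q=n-2,\\0&\text{otherwise.}\end{cases}$$
The first isomorphism holds because $Y$ is smoothly contractible.

For the second, let $K_n$ be the complex of Corollary \ref{cor arrangement} for real functions on these $n+1$ hyperplanes, augmented by $C^\infty(\R^n)$ in degree $-1$. We allow every $n\geq1$ here. The terms that involve $A_0=\{\sum x_i=0\}$ form a subcomplex isomorphic to $K_{n-1}[-1]$. The quotient is the augmented complex of the coordinate hyperplanes. The commuting projections that set $x_i=0$ split this quotient, and show that its only cohomology is $x_1\cdots x_nC^\infty(\R^n)$, in degree $-1$.

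It follows that $H^q(K_n)\cong H^{q-1}(K_{n-1})$ for $q\geq1$ and $n\geq2$. It also follows that $H^0(K_n)$ is the space of functions on $A_0$ that vanish on every $\{x_i=0\}$, modulo the multiples of $x_1\cdots x_n$. For $n\geq3$ these hyperplanes of $A_0$ are distinct, so this quotient is zero. For $n=2$ it is $xC^\infty(\R)/x^2C^\infty(\R)\cong\R$. Since $K_1$ is exact in nonnegative degrees, the claim follows.

The corresponding ordinary sheaf cohomology groups all vanish. So for $n=3$, none of the nontrivial circle bundles on $Y$ is locally trivial.
\end{Ex}

\section{The Cohomology of Convex Orbifolds}\label{sec orbifolds}

\begin{Def}
A \textbf{model} is a diffeological space $C/\Gamma$, where $C$ is a tame convex set and $\Gamma$ is a finite group of affine automorphisms of $C$. A \textbf{convex orbifold} is a diffeological space covered by open sets that are diffeomorphic to open subsets of models.
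\end{Def}

We always pass to the affine hull of $C$, put the origin at its barycenter, and choose an invariant inner product. Then $\Gamma$ acts orthogonally and $0$ is an interior point of $C$.

\begin{Ex}
Let $C$ be the product of a ball and a cube. This shows that any space locally modelled on $(\R^n\times[0,\infty)^k)/\Gamma$ is a convex orbifold, where $\Gamma$ acts linearly on the first factor and may permute the coordinates of the second. These are the diffeological orbifolds with corners. Closed convex subanalytic sets are convex orbifolds by Example \ref{ex tame}.
\end{Ex}

\begin{Def}
An abelian sheaf $A$ on $\cart$ is \textbf{admissible} if it is some $\Omega^p_E$, or if there is an exact sequence $0\to K\to\Omega^0_E\to A\to K'\to0$ in which $K$ and $K'$ are constant sheaves.
\end{Def}

Abelian Lie groups are admissible by means of the exponential map. So are discrete abelian groups, and irrational tori $\R^n/K$ with $K$ countable.

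\begin{Prop}\label{prop model}
If $C/\Gamma$ is a model and $A$ is admissible, then $H^q(C/\Gamma;A)=0$ for $q\geq1$.
\end{Prop}

\begin{proof}
The space $X=C/\Gamma$ is smoothly contractible, so constant sheaves have no higher cohomology on it. By the long exact sequences, it suffices to treat $A=F$.

Let $X^\flat$ be the quotient of $C$ by $\Gamma$ in the category of sheaves. The $k$th term of the \v{C}ech nerve of $C\to X$ is
$$Y_k=\{(x,\gamma_1x,\dots,\gamma_kx):x\in C,\ \gamma_i\in\Gamma\},$$
which is the intersection of an arrangement with $C^{k+1}$. The $k$th term of the \v{C}ech nerve of $C\to X^\flat$ consists of the plots for which the $\gamma_i$ can locally be chosen constant. So it is $Y_k^\flat$. Theorem \ref{th closed descent} and Lemma \ref{lem descent}(1) give $H^*(X;F)\cong H^*(X^\flat;F)$.

The sheaf $\Z[X^\flat]$ is the sheaf of coinvariants of $\Z[C]$. Hence $\sum_{\gamma\in\Gamma}\gamma$ induces a map $\Z[X^\flat]\to\Z[C]$ whose composite with the projection is multiplication by $|\Gamma|$. Thus $H^q(X^\flat;F)$ injects into $H^q(C;F)$, which is zero by Theorem \ref{th convex}.
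\end{proof}

\begin{Lemma}\label{lem neighborhoods}
Let $O$ be an open neighborhood of a point in a convex orbifold. Then the point has an open neighborhood $O'\subseteq O$ such that the inclusion $O'\to O$ factors smoothly through a model.
\end{Lemma}

\begin{proof}
We may assume that $O\subseteq C/\Gamma$. Let $x\in C$ represent the point, with stabilizer $\Gamma_x$, and let $B_\delta$ be the open ball of radius $\delta$ about $x$. For small $\delta$, the space $(C\cap B_{2\delta})/\Gamma_x$ maps diffeomorphically onto an open subset of $O$.

Take $\pi$ and $K$ as in Lemma \ref{lem tame}. Cover $K\cap\pi^{-1}(\overline B_\delta)$ by finitely many closed balls $D_i$ with $\pi(D_i)\subseteq B_{2\delta}$. Let $C'$ be the convex hull of the sets $\gamma\pi(D_i)$ for $\gamma\in\Gamma_x$. It is $\Gamma_x$-invariant, it is tame by Example \ref{ex tame}, and
$$C\cap B_\delta\subseteq C'\subseteq C\cap B_{2\delta}.$$
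So $O'=(C\cap B_\delta)/\Gamma_x$ and the model $C'/\Gamma_x$ have the required property.
\end{proof}

For a diffeological space $X$, regarding open subsets as subsheaves defines a geometric morphism $\varepsilon$ from sheaves on $\Plot(X)$ to sheaves on the topological space $X$. We write $A_X=\varepsilon_*A$. It is the sheaf of smooth $A$-valued functions, or of diffeological forms, on open subsets of $X$.

\begin{Th}\label{th comparison}
If $X$ is a convex orbifold and $A$ is admissible, then the natural map
$$H^q(X,A_X)\to\check H^q_\infty(X,A)$$
is an isomorphism for all $q\geq0$.
\end{Th}

\begin{proof}
The sheaf $R^q\varepsilon_*A$ is associated to the presheaf $O\mapsto H^q(O;A)$. For $q\geq1$ its stalks vanish, by Lemma \ref{lem neighborhoods} and Proposition \ref{prop model}. The Leray spectral sequence gives the result.
\end{proof}

\section{Principal Bundles and Principal Infinity Bundles}\label{sec bundles}

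We will trivialize principal bundles by parallel transport. The obstruction to a connection has coefficients twisted by the adjoint bundle, so Theorem \ref{th convex} does not yet apply to it. We must first show that vector bundles on tame convex sets are trivial.

\subsection{Vector Bundles on Convex Sets}

By a vector bundle $\cV\to C$ we mean one associated to a diffeological principal $GL_r(\R)$-bundle. Its pullback along a smooth map from a manifold is an ordinary vector bundle. We keep the notation of Section \ref{sec family}.

\begin{Lemma}\label{lem connection}
Let $f:N\to C$ be a smooth map from a manifold. Then $f^*\cV$ has a connection with the following property: along any smooth path on which $f$ has a constant value $x$, parallel transport is the identity of $\cV_x$.
\end{Lemma}

\begin{proof}
Such connections can be glued by partitions of unity, so we may assume that $N$ is a cartesian space with coordinates $z_i$. On $N\times(-1,1)\times B$ consider the map
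$$\widehat f(z,t,y)=(1-t^2)f(z)+t^2y,$$
and choose a frame $e$ of $\widehat f^*\cV$. The vector fields $\xi_i=t^2\partial_{z_i}-(1-t^2)\,\partial_if\cdot\partial_y$ preserve $\widehat f$. Along their local flows, $e$ therefore moves within a single fiber of $\cV$, with derivative $eA_i$ for some smooth matrix functions $A_i$.

Let $\gamma$ be a path on which $f$ is constant, and define a smooth matrix function $G$ by $e(\gamma(s),t,0)=e(\gamma(0),t,0)\,G(s,t)$. For $t\neq0$ the map $\widehat f$ takes values in the interior of $C$, which is a manifold. Pull back any connection from there, and let $\vartheta$ be its connection form in the frame $e$. Then $A_i=\vartheta(\xi_i)$ and $G^{-1}\partial_sG=\vartheta(\dot\gamma,0,0)$ for $t\neq0$. Since $\sum_i\dot\gamma_i\xi_i=t^2(\dot\gamma,0,0)$, we obtain
$$t^2\,G^{-1}\partial_sG=\sum_i\dot\gamma_i\,A_i(\gamma,t,0).$$
Both sides are smooth at $t=0$. Comparing their coefficients of $t^2$ shows that the connection form $\frac12\sum_i\partial_t^2A_i(z,0,0)\,dz_i$ has the required property.
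\end{proof}

\begin{Prop}\label{prop vector}
Every vector bundle $\cV$ on a tame convex set $C$ is trivial.
\end{Prop}

\begin{proof}
For $x\in C$ write $x_k=e^{-2^{-k}}x$. The map $x\mapsto x_k$ factors through the interior of $C$, where $\cV$ is trivial. So it suffices to construct, for some $k_0$, a smooth family of isomorphisms $\cV_{x_{k_0}}\to\cV_x$.

\emph{Step 1: transport along rays.} Fix a frame $e'(v,t,w,y)$ of $\cV$ along the map $M_1\to C$ induced by $Q$. By (\ref{eq constant}), for $x$ in the support of $\chi_{kl}$ there is a linear map
$$\tau_{kl}(x,v):\cV_{e^{-v^2}x_k}\to\cV_{x_k}$$
that sends $e'(v,t_k,w_{kl},y_{kl}(x))$ to $e'(0,t_k,w_{kl},y_{kl}(x))$. Put
$$\tau_k(x,v)=\sum_l\chi_{kl}(x)\,\frac{\tau_{kl}(x,v)+\tau_{kl}(x,-v)}2.$$
Given $k_0\geq1$, define maps $\Phi_k(x):\cV_{x_{k_0}}\to\cV_{x_k}$ for $k\geq k_0$ by $\Phi_{k_0}=\beta_0^{-1}\operatorname{id}$ and the recursion
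\begin{equation}\label{eq recursion}
\sum_{j=0}^{k-k_0}\beta_j\,\tau_k(x,v_{jk})\,\Phi_{k-j}(x)=0\qquad(k>k_0).
\end{equation}
This determines $\Phi_k$, because $v_{0k}=0$, $\tau_k(x,0)=\operatorname{id}$ and $\beta_0\neq0$. These maps depend only on the point $x$. We will show that they have a limit that is smooth along every plot.

\emph{Step 2: estimates along a plot.} Let $x:U\to C$ be a plot. All estimates below are uniform for $u$ in a closed ball of $U$. The pullback of $\cV$ along $(u,v,t)\mapsto e^{-v^2-t^2}x(u)$ is equivariant under rotations of $(v,t)$, which act trivially over $U\times\{0\}$. Radial transport for an invariant connection gives a smooth rotation invariant frame $e(u,v^2+t^2)$. Let $g_k(u,v)$ and $\phi_k(u)$ be the matrices of $\tau_k$ and $\Phi_k$ in this frame.

Apply Lemma \ref{lem connection} to the map $U\times M\to C$ induced by $Q$. Transport the frame $e$ along the path
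$$\theta\mapsto(u,v,t,\theta,w,y\sin^2\theta),\qquad0\leq\theta\leq\pi/2.$$
The result is $e'H$ for a smooth invertible matrix function $H(u,v,t,w,y)$. When $(t,w,y)=(t_k,w_{kl},y_{kl}(x(u)))$, the map $Q$ is constant along this path by (\ref{eq constant}), so $e=e'H$ there. Thus the matrix of $\tau_{kl}$ is $H(u,0,t,w,y)^{-1}H(u,v,t,w,y)$, evaluated at these values of $(t,w,y)$. They lie in a fixed compact set. Hence for $|v|\leq2$,
\begin{equation}\label{eq g}
\partial_u^\alpha\partial_v^j\,g_k=O(2^{k|\alpha|}).
\end{equation}

Only the values with $|v|\leq1$ occur in (\ref{eq recursion}). After multiplying $g_k$ by an even bump function, we may therefore assume that (\ref{eq g}) holds for all $v$. Since $g_k$ is even in $v$ and $g_k(u,0)=1$, we have $1-g_k(v_{jk})=O(2^{j-k})$. Here and below we suppress $u$.

\emph{Step 3: convergence.} Put $\phi_k=0$ for all integers $k<k_0$, and let $\psi_k=\sum_j\beta_j\phi_{k-j}$. Then $\psi_{k_0}=1$, and (\ref{eq recursion}) gives
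\begin{equation}\label{eq psi}
\psi_k=\sum_{j\geq0}\beta_j\big(1-g_k(v_{jk})\big)\phi_{k-j}\qquad(k>k_0),
\end{equation}
in which the term $j=0$ vanishes. Conversely $\phi_k=\sum_{i\leq k}\sigma_{k-i}\psi_i$, where $1/\beta(Z)=\sum_j\sigma_jZ^j$. The poles of $1/\beta$ are the simple poles $1,2,4,\dots$. So there are constants $\kappa_n$, with $\kappa_0=1$, such that for every $N$,
\begin{equation}\label{eq sigma}
\sigma_j=\sum_{n=0}^N\kappa_n2^{-jn}+O(2^{-j(N+1)}).
\end{equation}
In particular the $\sigma_j$ are bounded. By (\ref{eq psi}), $|\psi_k|\leq c\,2^{-k}\sum_{i<k}|\psi_i|$ for $k>k_0$, where $c$ does not depend on $k_0$. Therefore
\begin{equation}\label{eq small}
\sum_{k>k_0}|\psi_k|\leq\prod_{k>k_0}(1+c\,2^{-k})-1,\qquad\psi_k=O(2^{-k}).
\end{equation}
Since $\sigma_j\to1$, the matrices $\phi_k$ converge to $\phi_\infty=\sum_k\psi_k$.

Thus $\Phi_k(x)$ converges to a linear map $\Phi_\infty(x):\cV_{x_{k_0}}\to\cV_x$. This map depends only on $x$, because the limit can be taken in the pullback of $\cV$ along $t\mapsto e^{-t^2}x$.

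\emph{Step 4: smoothness.} We show by induction that $\psi_k=O(2^{-k(N+1/2)})$ for all $N\geq0$. The case $N=0$ follows from (\ref{eq small}). Assume the estimate for $N$, and define the polynomial
$$P(z)=\sum_{n=0}^N\kappa_n\Big(\sum_i2^{in}\psi_i\Big)z^n.$$
Its coefficients are bounded in $u$. By (\ref{eq sigma}),
$$\phi_k=P(2^{-k})+O(2^{-k(N+1/2)}).$$
This holds for negative $k$ as well, since $P$ has degree at most $N$. Substitute it into (\ref{eq psi}). The error terms contribute
$$O\Big(\sum_j|\beta_j|\,2^{(j-k)(N+3/2)}\Big)=O(2^{-k(N+3/2)}).$$
The main terms contribute $\sum_j\beta_jf_k(v_{jk})$, where $f_k(v)=(1-g_k(v))P(v^2+2^{-k})$. These functions are even. Uniformly in $k$, they have bounded derivatives on $[-1,1]$ and are $O(v^{2N})$ outside it. So each differs from a polynomial in $v^2$ by $O(v^{2N+4})$, and Lemma \ref{lem seeley}(1) bounds their contribution by $O(2^{-k(N+2)})$. This completes the induction.

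On the other hand, differentiating (\ref{eq recursion}) and using (\ref{eq g}) gives
$$|\partial^\alpha\phi_k|\leq c_\alpha\max_{i<k}|\partial^\alpha\phi_i|+c_\alpha2^{k|\alpha|}\max_{i<k,\ |\alpha'|<|\alpha|}|\partial^{\alpha'}\phi_i|.$$
By induction on $|\alpha|$, each derivative of $\phi_k$, and hence of $\psi_k$, grows at most exponentially in $k$. On a closed ball we have the interpolation inequality $\|\psi\|_{C^m}^2\leq c_m\|\psi\|_{C^0}\|\psi\|_{C^{2m}}$. It follows that $\sum_k\psi_k$ converges in every $C^m$. So $\Phi_\infty$ is smooth along every plot, for each choice of $k_0$.

\emph{Step 5: invertibility.} Apply (\ref{eq small}) to the plot $\pi$, on a ball containing $K$. For large $k_0$ it gives $|\phi_\infty-1|<1$ on that ball. Since $\pi(K)=C$, the map $\Phi_\infty(x)$ is invertible for all $x\in C$.
\end{proof}

\subsection{Local Triviality and Classification}

\begin{Th}\label{th bundles}
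Let $X$ be a convex orbifold.
\begin{enumerate}
\item If $G$ is a Lie group, then every diffeological principal $G$-bundle on $X$ is locally trivial.
\item Let $G$ be a presheaf of simplicial groups on $\cart$ whose homotopy sheaves $\pi_kG$ are Lie groups and are trivial for large $k$. Then every $G$-principal $\infty$-bundle on $X$ is locally equivalent to the trivial one.
\end{enumerate}
If $X$ is a model, then both conclusions hold globally.
\end{Th}

\begin{proof}
By Lemma \ref{lem neighborhoods} it suffices to prove the global statements for $X=C/\Gamma$.

(1) Let $P\to C$ be the pullback of the given bundle. To each plot $p$ of $C$ assign the set of principal connections on $p^*P$. This is a torsor on $\Plot(C)$ under the sheaf of $1$-forms with values in the adjoint bundle. By Proposition \ref{prop vector} that sheaf is isomorphic to $\Omega^1_{\mathfrak g}$. So the torsor has a global section by Theorem \ref{th convex}. By averaging, we may take this connection to be $\Gamma$-invariant.

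Choose a point of the fiber $P_0$. It is fixed by $\Gamma$, because $P$ is pulled back from $C/\Gamma$. Transport it along the paths $s\mapsto x\sin^2s$, for $0\leq s\leq\pi/2$. This gives a section of $P$ that is smooth along every plot and is $\Gamma$-invariant. Since $C\to C/\Gamma$ is a subduction, it descends to a smooth section of the given bundle.

(2) Equivalence classes of $G$-principal $\infty$-bundles correspond to elements of $\pi_0\R\Hom(X,\overline WG)$, see \cite{NSS} and \cite[Section 6]{Min1}. Consider such an element. By the main theorem of \cite{Min1}, its composite with $\overline WG\to\overline W\pi_0G$ classifies a diffeological principal $\pi_0G$-bundle, so this composite is null by (1). The element therefore lifts to the first stage of the Whitehead tower of $\overline WG$.

The obstructions to lifting further lie in the groups $H^{k+1}(X;\pi_kG)$ for $k\geq1$, which vanish by Proposition \ref{prop model}. After finitely many steps we reach a stage with trivial homotopy sheaves. So the element is null.
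\end{proof}

In the next statement $BG$ is the smooth classifying space of Christensen and Wu \cite{CW}, and $[X,BG]$ is the set of smooth homotopy classes of smooth maps.

\begin{Cor}\label{cor classification}
Let $X$ be a paracompact Hausdorff convex orbifold and $G$ a Lie group. Then for $q\geq1$,
$$\check H^q_\infty(X,\Omega^p_E)=0,\qquad \check H^q_\infty(X,U(1))\cong H^{q+1}(X,\Z),\qquad \check H^1_\infty(X,G)\cong[X,BG].$$
Moreover, every higher $U(1)$-gerbe on $X$ admits a connection.
\end{Cor}

\begin{proof}
The space $X$ is locally compact, and invariant bump functions on the models give smooth partitions of unity on it. So the sheaves $(\Omega^p_E)_X$ are fine. The first two statements now follow from Theorem \ref{th comparison} and the sequence $0\to\Z\to\R\to U(1)\to0$.

By \cite{Min1}, the set $\check H^1_\infty(X,G)$ classifies diffeological principal $G$-bundles. By Theorem \ref{th bundles}, each of these is trivial over an open cover with a subordinate smooth partition of unity. Such bundles are classified by $[X,BG]$, by \cite{CW}.

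Finally, a connection on a class in $\check H^q_\infty(X,U(1))$ is a lift to the hypercohomology of the Deligne complex $U(1)\to\Omega^1\to\dots\to\Omega^q$. The obstructions lie in subquotients of the groups $\check H^{q+1-p}_\infty(X,\Omega^p)$ for $1\leq p\leq q$, which are zero.
\end{proof}

\end{document}
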